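\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ab}{\mathcal{A}}
\newcommand{\Hy}{\mathcal{H}}
\newcommand{\Qu}{\mathcal{Q}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\red}{\mathrm{red}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Cohomological invariants of curves of genus three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

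\maketitle

\section*{Introduction}

A cohomological invariant of an algebraic group, in the sense of Serre
\cite{GMS}, assigns to each torsor over a field $K$ a class in the Galois
cohomology of $K$, compatibly with field extensions. Torsors are the points of
a classifying stack, and Pirisi \cite{P1} extended the theory to any smooth
algebraic stack $\mathcal{X}$ by also requiring compatibility with
specialization. Fix a base field $k$, of characteristic $0$ throughout, and a
prime $p$, and write $H^i(K)=H^i(K,\mu_p^{\otimes i})$. The invariants of
$\mathcal{X}$ with values in $H^*$ form a graded $H^*(k)$-module
$\Inv(\mathcal{X})$. For the moduli stack $\M_g$, an invariant is thus a rule
which attaches a class in $H^*(K)$ to every smooth projective curve of genus
$g$ over an extension $K$ of $k$.

Pirisi and Di Lorenzo have computed the invariants of elliptic and
hyperelliptic curves, and therefore those of $\M_2$ (see \cite{P1,P2,DP1}).
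Genus $3$ is the first case in which the general curve is not hyperelliptic,
and to our knowledge it has remained open. The Brauer group of $\M_3$,
determined in \cite{DP2}, accounts for degree $2$. Jaramillo Puentes and Pirisi
\cite{JP} constructed invariants from theta characteristics. The strongest
result we know of is due to Di Lorenzo \cite{DL}: for $p=2$, the invariants of
the group $\Sp_6(\F_2)$, evaluated on the $2$-torsion of the Jacobian, span a
free submodule of $\Inv(\M_3)$ with generators of degrees $0,2,3,4,6$.

Our approach shares its starting point with Garrel's determination of the Witt invariants of
anti-hermitian forms over a quaternion algebra \cite{Gar}. There the generic
object lives on the complement of a hypersurface in an affine space. The
coefficients of an invariant are read off as successive residues along a chain
of subvarieties, and the invariants killed by the function field of the conic
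are shown to be constant because they have no residue along that hypersurface
(see the proofs of Theorem 4.2 and Proposition 3.2 in \cite{Gar}). Smooth plane
quartics also form the complement of a hypersurface, and we take residues by
letting the curve acquire one node after another. What makes this work is that,
once the nodes are fixed, the remaining quartics again form an affine space, so
the process can be continued until the curve breaks into four lines. It can also
be run backwards, to construct invariants. Similar stratifications were used for
invariants of groups by Guillot \cite{Gu}, and for the homology of the space of
smooth quartics by Vassiliev \cite{Va}.

We obtain in Theorem \ref{thm_main} a complete description of $\Inv(\M_3)$, for
every $k$ and every $p$. When $p=2$ it is free, with generators of degrees
$0,2,3,4,5,6$, so that the level two structure misses exactly one generator.
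The new invariant, of degree $5$, vanishes on curves with a rational point, and
it generates all invariants with this property: it is to a curve of genus $3$
what the class of a quaternion algebra is to its conic. When $p$ is odd the
module is free with generators of degrees $0$ and $6$. The second one is
detected by the union of four lines, like the top weight class found by
Looijenga in $H^6(\M_3,\Q)$ (see \cite{Lo,CGP}). We deduce in Theorem
\ref{thm_ab} the invariants of principally polarized abelian threefolds; for
$p=2$ this last computation is only carried out when $k$ is algebraically
closed.

\section*{Notations and conventions}

We write $(a)\in H^1(K)$ for the class of $a\in K^\times$. Classes coming from
the base field are called constant, and we multiply by them on the right. For a
smooth variety $X$ we use the beginning of Rost's complex \cite{Ro}:
\begin{equation}\label{eq_complex}
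  H^*(k(X))\longrightarrow \bigoplus_{x\in X^{(1)}}H^{*-1}(k(x))
  \stackrel{d}{\longrightarrow}\bigoplus_{\xi\in X^{(2)}}H^{*-2}(k(\xi)).
\end{equation}
The first map is given by residues. The $(x,\xi)$-component of $d$ is
$\sum_v\cor_{k(v)/k(\xi)}\circ\,\partial_v$, where $v$ runs over the points
above $\xi$ in the normalization of the closure of $x$. The complex is
compatible with smooth pull-backs. The kernel $A^0(X)$ of the first map is
contravariant in $X$, so its elements have values at the points of $X$. If $X$
is an affine space, then (\ref{eq_complex}) is exact in the middle and
$A^0(X)=H^*(k)$. The last equality also holds for a vector bundle over a
projective space.

By \cite{P1}, an invariant of a smooth quotient stack $\mathcal{X}$ amounts to a
class in $A^0(X)$ for each smooth variety $X$ over $\mathcal{X}$, compatibly
with pull-backs. Restriction to a dense open substack is injective, and is
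bijective if the complement has codimension at least $2$. If the complement is
a smooth divisor $\mathcal{D}$, an invariant extends if and only if its
residue, which is an invariant of $\mathcal{D}$, is zero.

We denote by $\Hy_3\subset\M_3$ the hyperelliptic divisor, and by $\Qu$ its
complement. When $p=2$, $a_i(E)\in H^i(K)$ is the $i$th Stiefel--Whitney class
of the permutation representation attached to an \'etale $K$-algebra $E$. The
total class $a(E)$ is multiplicative in $E$, and $a_i(E)=0$ if $2i>\dim E$
(see \cite[\S 25]{GMS}).

\section{Singular quartics}

\subsection{Deformations}

Let $V$ be the $15$-dimensional space of quartic forms in $x,y,z$. The
discriminant $\Delta$ is an irreducible polynomial of degree $27$ on $V$, and
we let $U\subset V$ be the complement of its zero set. The group
$G=\GL_3\times\Gm$ acts on $V$ by substitutions and scalar multiplication. The
canonical embedding presents $\Qu$ as $[U/\GL_3]$, for a twisted action which
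has the same orbits as $G$ over every field. Hence $\Inv(\Qu)$ is the module of
$G$-invariant classes in $A^0(U)$.

\begin{lem}\label{lem_versal}
  At a reduced quartic, $V$ is smooth over the product of the miniversal
  deformation spaces of the singular points. If a point of $V$ of codimension
  $c\leqslant 7$ corresponds to a reduced quartic, then the sum of its Milnor
  numbers is at most $c$.
\end{lem}

\begin{proof}
  The scheme $Z$ defined by the three partial derivatives is finite, so it is
  contained in a complete intersection $Z'$ of two cubics. The Koszul
  resolution gives $H^1(\PP^2,\mathcal{I}_{Z'}(4))=0$. Thus
  $V\to H^0(Z,\mathcal{O}_Z(4))$ is surjective, which is the first claim. All
  singularities of reduced quartics are simple, except for four concurrent
  lines, which occur in codimension $8$. The second claim follows.
\end{proof}

\subsection{Marked singular points}

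Let $X_j$ be the scheme of tuples $(f;s_1,\dots,s_j)$, where $f\in V$ is
reduced and the $s_i$ are distinct singular points of the curve $f=0$. It
carries an action of $G\times\Sy_j$. Let $N_j\subset X_j$ be the open subset
where the $s_i$ are nodes and are the only singular points; for instance
$N_0=U$. Forgetting the last point, we view $N_{j+1}$ as a locally closed subset
of $X_j$.

In the following table, $q$ stands for an arbitrary ternary quadratic form, $r$
for an arbitrary binary quadratic form and $t$ for a scalar. Each line describes
a configuration of $j$ points, and an affine space $P$ of quartics which are
singular at those points.
\[
\begin{array}{c|l|l}
  \text{type} & \text{marked points} & \text{the space } P \\ \hline
  0,1,2 & j \text{ coordinate points} & \text{all quartics singular there}\\
  3a & \text{the three coordinate points} & q(yz,zx,xy)\\
  3b & z=xy(x+y)=0 & z\bigl(xy(x+y)+z\,q(x,y,z)\bigr)\\
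  4a & (\pm1:\pm1:1) & r(x^2-z^2,\,y^2-z^2)\\
  4b & \text{those of } 3b, \text{ and } (0:0:1) & z\bigl(xy(x+y)+z\,r(x,y)\bigr)\\
  5 & \text{those of } 4a, \text{ and } (0:0:1) &
      (x^2-y^2)\bigl(x^2+y^2-2z^2+t(x^2-y^2)\bigr)\\
  6 & \text{the six nodes} & xyz(x+y+z)
\end{array}
\]
The general member of $P$ is irreducible in types $0,1,2,3a$. It is the union of
a line and a smooth cubic in type $3b$, of two conics in type $4a$, of a line
and a nodal cubic in type $4b$, and of two lines and a conic in type $5$. We
regard the open subset $P^{\red}\subset P$ of reduced quartics as a subvariety
of $X_j$.

\begin{lem}\label{lem_components}
  The scheme $X_j$ is smooth of dimension $15-j$, and is empty for $j>6$. Up to
  the action of $\Sy_j$, its connected components correspond to the types in
  the table. For each type, $G\times P^{\red}$ is smooth over the corresponding
  component, and has sections locally for the Zariski topology.

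  The complement of $P^{\red}$ in $P$ has codimension at least $3$, except in
  type $4a$, where it is the cone $\disc r=0$.
\end{lem}

\begin{proof}
  The scheme $X_j$ is cut out by $3j$ equations in an open subset of
  $V\times(\PP^2)^j$. Their differential takes values in
  $\bigoplus_i\mathcal{O}_{s_i}/\mathfrak{m}_{s_i}^2$. Moving the points gives
  the image of the Jacobian ideal, and by Lemma \ref{lem_versal} moving $f$
  gives everything modulo that ideal. This proves smoothness.

  A line through three singular points of a quartic is a component of it, and a
  reduced quartic cannot have four collinear singular points. A reduced quartic
  with at least five singular points is a nodal union of two lines and a conic,
  or of four lines. So the marked points form one of the configurations of the
  table, up to order and to a change of coordinates, which can be chosen locally
  in families. The reduced quartics singular along such a configuration form
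  $P^{\red}$ in types $0,1,2,3a,4a$, and $\Gm\times P$ in the other types. In
  each case we get a smooth connected locally closed subset of $X_j$ of
  dimension $15-j$. These subsets partition $X_j$, so they are its components.

  A non-reduced quartic is a square or is divisible by the square of a linear
  form. In types $0,1,2,3a$, such forms make up a subset of $P$ of dimension
  $8,7,6,3$ respectively, whereas $P$ has dimension $15,12,9,6$. In type $4a$ a
  member of $P$ is a product of two conics of a pencil, and is reduced exactly
  when they are distinct. In the remaining types $P^{\red}=P$.
\end{proof}

\begin{lem}\label{lem_codim}
  The subset $N_{j+1}\subset X_j$ is smooth of codimension $1$. Moreover:
  \begin{enumerate}
    \item A point of codimension $1$ of $X_j$ which lies neither in $N_j$ nor in
    $N_{j+1}$ corresponds to a curve with $j-1$ nodes and one cusp. We call such
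    a point \emph{cuspidal}.
    \item A point of codimension $2$ of $X_j$ in the closure of $N_{j+1}$
    corresponds to a curve with $j+1$ nodes, with $j+2$ nodes, with $j$ nodes
    and one cusp, or with $j-1$ nodes and one tacnode.
  \end{enumerate}
\end{lem}

\begin{proof}
  The first claim follows from Lemma \ref{lem_versal}. The map $X_j\to V$ is
  quasi-finite. So at a point of codimension $c$ there are at least $j$
  singularities, whose Milnor numbers add up to at most $j+c$. To conclude,
  recall that a cusp deforms to at most one node.
\end{proof}

\section{Degenerations and residues}

\subsection{Adding nodes}

By Lemma \ref{lem_codim}, the residue along $N_{j+1}$ is an $H^*(k)$-linear map
\[
  \partial: A^0(N_j)\longrightarrow A^0(N_{j+1})
\]
of degree $-1$. We say that $\gamma\in A^0(N_j)$ is \emph{admissible} if it is
$G$-invariant, if $\sigma^*\gamma=\sgn(\sigma)\gamma$ for all $\sigma\in\Sy_j$,
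and if it has no residue at the cuspidal points of $X_j$. The admissible classes
on $N_0$ are the invariants of $\Qu$. By Lemma \ref{lem_components}, an
admissible class is determined by its restrictions to the various $P\cap N_j$,
and its residues may be computed on $P^{\red}$.

\begin{lem}\label{lem_admissible}
  For every $\alpha\in\Inv(\Qu)$ and every $j$, the class $\partial^j\alpha$ is
  admissible.
\end{lem}

\begin{proof}
  We argue by induction on $j$. Clearly $\partial^j\alpha$ is $G$-invariant, and
  is alternating under $\Sy_{j-1}$.

  Let $\xi\in X_{j-2}$ be a point of codimension $2$ with two unmarked nodes.
  The only divisors through $\xi$ along which $\partial^{j-2}\alpha$ can ramify
  are the two branches of the closure of $N_{j-1}$. Since (\ref{eq_complex}) is
  a complex, the corestriction of $\partial^j\alpha$ along $N_j\to N_j/\tau$ is
  zero, where $\tau$ exchanges the last two nodes. Thus
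  $\partial^j\alpha+\tau^*\partial^j\alpha=0$, and $\partial^j\alpha$ is
  alternating.

  Now let $v$ be a cuspidal point of $X_j$. We may assume that the cusp is
  $s_j$. Near the image $\xi$ of $v$ in $X_{j-1}$, the complement of $N_{j-1}$
  is the closure of $N_j$. By Lemma \ref{lem_versal} it is smooth over the
  discriminant $4a^3+27b^2=0$ of the cusp. Therefore $v$ is the only point of
  its normalization above $\xi$, and $k(v)=k(\xi)$. Using (\ref{eq_complex})
  again, we get $\partial_v(\partial^j\alpha)=0$.
\end{proof}

\subsection{The hyperelliptic divisor}

\begin{lem}\label{lem_hyp_two}
  If $p=2$, every invariant of $\Qu$ extends to $\M_3$.
\end{lem}

\begin{proof}
  The generic curve of genus $3$ has no automorphisms, so an invariant of $\Qu$
  comes from a class in the function field of the coarse moduli space. The
  generic hyperelliptic curve has an automorphism group of order $2$, which acts
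  on its deformation space by a reflection. The map from $\M_3$ to its coarse
  space therefore has ramification index $2$ along $\Hy_3$, and the residue of
  our class is a multiple of $2$.
\end{proof}

The next lemma is a very special case of the known description of
$\Inv(\Hy_3)$ (see \cite{P2}). We include the short proof.

\begin{lem}\label{lem_hyp_odd}
  If $p$ is odd and $k=\Q$, every invariant of $\Hy_3$ of degree $5$ is zero.
\end{lem}

\begin{proof}
  After at most two quadratic extensions, a hyperelliptic curve of genus $3$ has
  an equation $y^2=g(x)$ with $g$ monic and separable of degree $8$. It is thus
  enough to show that a class $\gamma$ of degree $5$ on the variety of such
  polynomials is zero.

  The polynomials with $j$ marked double roots, $(x-e_1)^2\cdots(x-e_j)^2h(x)$,
  form an open subset of the affine space of all $(e_1,\dots,e_j,h)$. Its
  complement consists of the divisors $\disc h=0$, $h(e_i)=0$ and $e_i=e_l$. We
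  define the iterated residues $\partial^j\gamma$ using the first of these
  divisors. The proof of Lemma \ref{lem_admissible} shows that they are
  alternating, and unramified along $h(e_i)=0$. They are unramified along
  $e_i=e_l$, since this divisor is fixed pointwise by a transposition and $p$ is
  odd. Hence the last non-zero $\partial^j\gamma$ is an alternating constant,
  which forces $j\leqslant1$. So $\gamma=c_0+(\disc g)c_1$ with
  $c_0\in H^5(\Q)$ and $c_1\in H^4(\Q)$, and $H^i(\Q)=0$ for $i\geqslant 3$.
\end{proof}

\section{Modules of invariants}

We now bound $\Inv(\Qu)$ from above, before any invariant has been constructed.

\subsection{The last residue}

\begin{lem}\label{lem_degree}
  Let $P$ be a vector space, and let $\gamma\in H^*(k(P))$ be invariant under
  scalar multiplication. Assume that $\gamma$ is only ramified along the zero
  sets of some irreducible forms $D_i$, with constant residues $c_i$. Then
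  $\gamma-\sum_i(D_i)c_i$ is constant, and $\sum_i\deg(D_i)c_i=0$.
\end{lem}

\begin{proof}
  The difference is unramified, hence constant. Multiplication by an
  indeterminate $\lambda$ then changes $\gamma$ by
  $(\lambda)\sum_i\deg(D_i)c_i$, and we take the residue at $\lambda=0$.
\end{proof}

\begin{prop}\label{prop_constant}
  Let $\alpha\in\Inv(\Qu)$ be such that $\partial^{j+1}\alpha=0$. Then on a
  component of $N_j$ of type $\nu$ the class $\partial^j\alpha$ is a constant
  $c_\nu\in H^*(k)$, with one exception: if $p=2$ and $\nu=4a$, its restriction
  to $P$ is $c_{4a}+(\disc r)c'$ for two constants $c_{4a}$ and $c'$.
\end{prop}

\begin{proof}
  By Lemmas \ref{lem_codim} and \ref{lem_admissible}, $\partial^j\alpha$ is
  unramified on $X_j$, so its restriction lies in $A^0(P^{\red})$. Outside type
  $4a$ this group is $A^0(P)=H^*(k)$, by Lemma \ref{lem_components}. In type
  $4a$ the restriction is invariant under scalars, so it descends to the
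  complement of the smooth split conic $\disc r=0$ in $\PP(P)$. Its residue
  along the conic is an element $c'$ of $A^0(\PP^1)=H^*(k)$. Lemma
  \ref{lem_degree} gives the formula, as well as $2c'=0$.
\end{proof}

Since $\partial^j\alpha$ is alternating, the constants attached to two
components of the same type agree up to sign. They are $H^*(k)$-linear in
$\alpha$, and commute with extensions of $k$.

\subsection{Relations between the constants}

\begin{prop}\label{prop_bound}
  Let $\alpha\in\Inv(\Qu)$. In each of the following lists, every constant is
  defined as soon as the previous ones vanish, and $\alpha=0$ if they all
  vanish:
  \[
  \begin{array}{ll}
    c_6,\ c',\ c_{4a},\ c_{3a},\ c_2,\ c_0 & \text{if } p=2,\\
    c_6,\ c_1,\ c_0 & \text{if } p=3,\\
    c_6,\ c_0 & \text{if } p>3.
  \end{array}
  \]
\end{prop}

\begin{proof}
  We have $\partial^7\alpha=0$. By Proposition \ref{prop_constant}, we only have
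  to deal with the constants which are missing from the lists. When
  $\partial^2\alpha=0$, Lemma \ref{lem_degree} applied to $V$ gives $27c_1=0$,
  so $c_1=0$ unless $p=3$.

  For $2\leqslant j\leqslant 5$, each component of $N_j$ is stable under some
  transposition (in types $4b$ and $5$, exchange two of the nodes where a line
  meets the cubic or the conic). The corresponding constant is then equal to its
  opposite. This settles the case where $p$ is odd.

  Let $p=2$. We apply Lemma \ref{lem_degree} three more times.

  If $\partial^6\alpha=0$, consider $\partial^4\alpha$ on the space $P$ of type
  $4b$, seen as the vector space of the forms $r$. Scalar multiplication on $r$
  is induced by $G$, by rescaling $z$. A fifth node appears when $r$ has a
  common root with $xy(x+y)$, that is along three hyperplanes. So $c_5=0$.

  If $\partial^5\alpha=0$ and $c'=0$, consider $\partial^3\alpha$ on the space
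  $P$ of type $3a$. A fourth node appears along the cubic $\det q=0$, which has
  type $4a$, and along the three hyperplanes where a diagonal coefficient of $q$
  vanishes, which have type $4b$. So $c_{4b}=c_{4a}$.

  If $\partial^4\alpha=0$, consider $\partial^2\alpha$ on the space $P$ of type
  $2$. The only divisor of type $3b$ consists of the quartics which contain the
  line through the two marked points, and it is a hyperplane. So $c_{3b}$ is an
  integer multiple of $c_{3a}$.
\end{proof}

Passing from $\alpha$ to the constants in these lists lowers the degree by the
successive elements of the set
\[
  D_2=\{6,5,4,3,2,0\},\qquad D_3=\{6,1,0\},\qquad D_p=\{6,0\}\quad (p>3).
\]

\begin{coro}\label{cor_basis}
  Let $m\in\mathbb{N}\cup\{\infty\}$. Suppose given, for each $n\in D_p$ with
  $n\leqslant m$, an invariant of $\Qu$ of degree $n$ which is non-zero over
  $\bar{k}$. Then these invariants are linearly independent over $H^*(k)$, and
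  every invariant of degree at most $m$ is a linear combination of them.
\end{coro}

\begin{proof}
  Write $\lambda_n$ for the constant which lowers the degree by $n$, and let $w$
  be the given invariant of degree $n$. For degree reasons $\lambda_{n'}(w)=0$
  when $n'>n$, and $\lambda_n(w)\in\F_p$. If $\lambda_n(w)$ were zero, all the
  constants of $w$ would vanish over $\bar{k}$, and so would $w$. The given
  family is therefore triangular with respect to the $\lambda_n$, with
  invertible diagonal, and we conclude by Proposition \ref{prop_bound}.
\end{proof}

\section{Generators}

\subsection{Theta characteristics}

In this subsection $p=2$. The invariants we need here only depend on the level
two structure, and their existence is known from \cite{DL}. As in \cite{JP} we
construct them from theta characteristics, since we will use their explicit
values.

For a curve $C$ of genus $3$ over $K$, with Jacobian $J$, the theta
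characteristics of $C$ correspond to the $64$ quadratic forms on $J[2]$ which
refine the Weil pairing \cite{Mu}. They define an \'etale $K$-algebra $\Theta$,
and the $28$ odd ones define a factor $\Theta^-$. We put
\[
  w_n=a_n(\Theta^-)\qquad (n=2,4,6).
\]

We test these invariants on a deformation of four general lines. The dual graph
of this curve is the complete graph $K_4$. Let $K_0$ be the field of iterated
Laurent series over $\bar{k}$ in six variables $t_e$, indexed by the edges of
$K_4$. By Lemma \ref{lem_versal} there is a smooth quartic $C_0$ over $K_0$ in
which the node $e$ is smoothed with parameter $t_e$. The ring $H^*(K_0)$ is the
exterior algebra on the $(t_e)$. We identify a set of edges with the sum of the
corresponding classes $(t_e)$.

\begin{lem}\label{lem_test}
  For $n=2,4,6$, the class $w_n(C_0)$ is the $n$th elementary symmetric
  polynomial in the $(t_e)$. The trace form of $\Theta(C_0)$ is Witt equivalent
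  to a $3$-fold Pfister form, whose symbol is the product of a basis of
  $H_1(K_4,\F_2)$.
\end{lem}

\begin{proof}
  The vanishing cycles, which we also denote by $e$, span a Lagrangian subspace
  $\Lambda\subset J[2]$ whose dual is $H_1(K_4,\F_2)$. By the Picard--Lefschetz
  formula, the generator of the Galois group attached to $t_e$ acts by the
  transvection along $e$. It sends a quadratic form $\theta$ to
  $\theta+\langle e,-\rangle$ if $\theta(e)=0$, and fixes it otherwise.

  The restriction of $\theta$ to $\Lambda$ is a linear form $\ell$, that is a
  cycle of $K_4$. The eight forms with restriction $\ell$ are a torsor under
  $\Lambda$, and translation by $v$ changes the parity by $\ell(v)$. The Galois
  orbits are the orbits of the subspace spanned by the edges outside $\ell$, and
  this subspace is $\ker\ell$. Each orbit thus defines a multiquadratic
  extension, described by a subspace $B\subset H^1(K_0)$. There are three cases.
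  \begin{itemize}
    \item If $\ell$ has length $4$, there are one odd and one even orbit, and
    $B$ is spanned by the two opposite edges outside $\ell$.
    \item If $\ell$ is a triangle, there are one odd and one even orbit, and $B$
    consists of the even subsets of the three edges outside $\ell$.
    \item If $\ell=0$, there is a single orbit, which is even, and
    $B=H_1(K_4,\F_2)$.
  \end{itemize}
  In the first two cases the trace forms of the two orbits cancel, as $-1$ is a
  square. This proves the second claim. If $B$ has basis $b_1,b_2$, the total
  Stiefel--Whitney class of the orbit is $1+b_1b_2$. In both cases this is the
  product of the $1+(t_e)(t_{e'})$ over the pairs of edges outside $\ell$. Each
  pair of edges occurs for exactly one $\ell\neq0$, so
  \[
    a(\Theta^-)=\prod_{\{e,e'\}}\bigl(1+(t_e)(t_{e'})\bigr).
  \]
  A set with $2$, $4$ or $6$ elements has an odd number of partitions into
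  pairs, whence the first claim.
\end{proof}

Fix a smooth quartic $C_1$ over $k$, and let $T(C)\in W(K)$ be the difference
between the trace forms of $\Theta(C)$ and $\Theta(C_1)_K$. Let
$e_n:I^n(K)\to H^n(K)$ be the usual invariants of quadratic forms. By Corollary
\ref{cor_basis} the invariant $e_1(T)$ is constant, and it vanishes at $C_1$, so
it is zero. For the same reasons $e_2(T)$ is $0$ or $w_2$, and Lemma
\ref{lem_test} rules out $w_2$. By Merkurjev's theorem $T$ takes values in $I^3$,
and we may set
\[
  w_3=e_3(T).
\]
By Lemma \ref{lem_test}, the invariants $w_2,w_3,w_4,w_6$ are non-zero over
$\bar{k}$.

\subsection{An obstruction to rational points}

We keep $p=2$. We first recall, in the form we need, an invariant of
hyperelliptic curves due to Di Lorenzo and Pirisi \cite{DP1}. Let $g$ be a
separable binary form of degree $2n$ over $K$, and let $E_g$ be the \'etale
algebra of its roots in $\PP^1$. Put
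\[
  b(g)=(g(v))\,a_n(E_g)\in H^{n+1}(K),
\]
where $v\in K^2$ is such that $g(v)\neq0$. This does not depend on $v$. Indeed,
$a_n(E_g)$ dies over any field where $g$ has a root, so the right-hand side is
unramified as a function of $v\in\PP^1$. Hence $b$ is an unramified class on the
space of separable forms. It is unchanged by substitutions and by multiplication
by squares, and it vanishes if the curve $y^2=g$ has a rational point. For
$n=1$, it is the Brauer class of the conic $y^2=g$.

Suppose that $g$ is defined over a discrete valuation ring and reduces to
$l^2h$, where $l$ is linear and $lh$ is separable. Over the henselization, $E_g$
is the product of a quadratic algebra, of discriminant $\delta$, and of an
unramified lift $E$ of $E_h$. Then $a_n(E_g)=(\delta)a_{n-1}(E)$, so that
\begin{equation}\label{eq_res_b}
  \text{the residue of $b(g)$ is an integer multiple of $b(h)$.}
\end{equation}

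A quartic singular at $(0:0:1)$ can be written $f=z^2f_2+zf_3+f_4$, with $f_i$ a
binary form of degree $i$. Let $g_f=f_3^2-4f_2f_4$. If $f$ is irreducible and
$f_2\neq 0$, the curve $y^2=g_f$ is the blow-up of the quartic at that point. We
get a $G$-invariant class $\beta\in A^0(N_1)$ of degree $4$ by setting
$\beta(f)=b(g_f)$.

\begin{prop}\label{prop_five}
  There is an invariant $w_5$ of $\Qu$ of degree $5$ such that
  $\partial w_5=\beta$, and which vanishes on every quartic with a rational
  point. It is non-zero over $\bar{k}$.
\end{prop}

\begin{proof}
  We place $\beta$ at the generic point of the discriminant, and we check that
  $d\beta=0$ in the complex (\ref{eq_complex}) of $V$. By Lemmas
  \ref{lem_components} and \ref{lem_codim}, we have to consider quartics with
  one node, with one cusp, or with two nodes. In the first two cases $g_f$ is
  separable, so $\beta$ has no residue.

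  If $f$ is singular at $s_1=(0:0:1)$ and $s_2=(0:1:0)$, then $f_3=xf_3'$ and
  $f_4=x^2f_4'$, so $g_f=x^2h$ with $h=f_3'^2-4f_2f_4'$. The space of such
  quartics is identified with the space of forms $z^2f_2+zf_3'+f_4'$ of bidegree
  $(2,2)$ on $\PP^1\times\PP^1$, and $h$ is separable exactly when the
  corresponding curve is smooth. By (\ref{eq_res_b}), we must show that the
  class $b(h)$ has trivial corestriction along $N_2\to N_2/\Sy_2$.

  So let $L$ be a quadratic \'etale algebra over some field $K$, embedded as a
  pair of points in $\PP^2_K$. Let $P_L$ be the $K$-vector space of quartics
  singular at these points, and let
  \[
    \gamma=\cor_{L/K}\bigl(b(h)\bigr)\in H^3(K(P_L)).
  \]
  This class can only ramify along the irreducible hypersurface where the curve
  of bidegree $(2,2)$ is singular. Over the function field $\kappa$ of this
  hypersurface, the quartic is geometrically irreducible and its normalization
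  is a conic. By (\ref{eq_res_b}), the residue of $b(h)$ is a multiple of the
  Brauer class of this conic over $L\otimes_K\kappa$. It comes from $\kappa$, so
  its corestriction is zero. Hence $\gamma$ is constant. Now a general member of
  $P_L$ through a general rational point of the plane has $h$ separable and
  $b(h)=0$. Therefore $\gamma=0$, and $d\beta=0$.

  By exactness of (\ref{eq_complex}) there is $w\in A^0(U)$ with
  $\partial w=\beta$. Pull it back to the variety of pairs $(f,s)$ with
  $f(s)=0$, which is a vector bundle over $\PP^2$. The only possible residue is
  the image of $\beta$ in the function field of the generic nodal quartic, and
  it vanishes because the normalization has a point over that field. So the
  pull-back is constant. We subtract this constant from $w$ to get $w_5$, which
  vanishes on quartics with a rational point.

  For $\rho\in G(K)$, the class $\rho^*w_5-w_5$ has no residue on $V_K$, so it
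  is constant. It is zero at any quartic with a rational point. Thus $w_5$ is
  $G$-invariant.

  Finally, take
  $f=t_0z^2(x^2-t_1y^2)+(x^2-t_2y^2)(x^2-t_3y^2)$ over
  $\bar{k}(t_0,\dots,t_3)$. Then $\beta(f)=(t_0)(t_1)(t_2)(t_3)\neq0$, so $w_5$
  is non-zero over $\bar{k}$.
\end{proof}

\subsection{Odd primes}

\begin{prop}\label{prop_six}
  If $p$ is odd, there is an invariant $u_6$ of $\M_3$ of degree $6$ such that
  $\partial^6u_6=\pm1$ on each component of $N_6$.
\end{prop}

\begin{proof}
  We may take $k=\Q$. We construct, by descending induction on $j$, admissible
  classes $\gamma_j\in A^0(N_j)$ of degree $6-j$ such that
  $\partial\gamma_j=\gamma_{j+1}$. Then $\gamma_0$ is an invariant of $\Qu$, and
  it extends to $\M_3$ by Lemma \ref{lem_hyp_odd}.

  The stabilizer in $\Sy_6$ of a component of $N_6$ is $\Sy_4$, acting on the
  edges of $K_4$, and it consists of even permutations. So there is an
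  alternating locally constant function $\gamma_6$ with values $\pm1$. Now let
  $j\leqslant5$, and suppose that $\gamma_{j+1}$ has been constructed.

  \smallskip
  \emph{Step 1: $d\gamma_{j+1}=0$ on $X_j$.} We go through the four cases of
  Lemma \ref{lem_codim}. At a curve with $j+1$ nodes there is no residue. At a
  curve with $j+2$ nodes we get the corestriction of $\gamma_{j+2}$ for the
  exchange of the last two nodes, which is zero as $\gamma_{j+2}$ is alternating
  and $p$ is odd. At a curve with $j$ nodes and a cusp, the valuations involved
  are cuspidal points of $X_{j+1}$, where $\gamma_{j+1}$ has no residue. In the
  deformation space of a tacnode, the curves with two ordered nodes are
  $y^2=(x^2-s^2)^2$, with nodes at $x=s$ and $x=-s$. The exchange of these nodes
  fixes the divisor $s=0$ pointwise and changes the sign of $\gamma_{j+1}$, so
  the residue is again zero.

  \smallskip
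  \emph{Step 2: lifting on $P$.} Fix a type with $j$ marked points. By Step 1,
  the restriction of $\gamma_{j+1}$ to $P\cap N_{j+1}$ is killed by $d$ on
  $P^{\red}$. We claim that the same holds on $P$. By Lemma
  \ref{lem_components} this is only an issue in type $4a$. There, the closure of
  $P\cap N_5$ consists of three planes, formed by the multiples of the three
  degenerate conics of the pencil. Each plane contains one line of non-reduced
  quartics, which corresponds to $t=\infty$ in the affine line of type $5$. On
  that line $\gamma_5$ is ramified at $t=1$ and $t=-1$. The exchange of $x$ and
  $y$ sends $t$ to $-t$ and induces a transposition of the five nodes, so these
  two residues are opposite. Hence there is no residue at infinity, as claimed.

  By exactness of (\ref{eq_complex}), there is $\gamma\in A^0(P\cap N_j)$, of
  degree $6-j$, whose only residues on $P$ are those given by $\gamma_{j+1}$.

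  \smallskip
  \emph{Step 3: equivariance.} Let $R\subset G\times\Sy_j$ be the stabilizer of
  $P^{\red}\subset X_j$, and let $R^0=R\cap G$. For $h\in R(K)$ the class
  $\sgn(h)h^*\gamma-\gamma$ has no residue, so it is a constant
  $\phi(h)\in H^{6-j}(K)$, and
  \[
    \phi(hh')=\sgn(h')\phi(h)+\phi(h').
  \]
  We show that $\phi=0$ for a suitable choice of $\gamma$. The group $R^0(K)$ is
  generated by unipotent elements and by the points of its diagonal subgroup,
  which is a split torus. Unipotent elements are $p$th powers in $R^0(K)$, so
  they are killed by $\phi$.

  Suppose $j\leqslant2$. On a one-parameter subgroup, $\phi$ is given by a class
  in $A^0(\Gm)$ which vanishes at $1$, that is by $\lambda\mapsto(\lambda)c$ with
  $c\in H^{5-j}(\Q)=0$. Moreover, $R/R^0$ is represented by rational points, at
  which $\phi$ has values in $H^{6-j}(\Q)=0$. So $\phi=0$.

  Suppose $j\geqslant3$, and consider the following point $f_0$ of $P\cap N_j$:
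  \[
  \begin{array}{ll}
    3a: & x^2y^2+y^2z^2+z^2x^2,\\
    3b: & z\bigl(xy(x+y)+z^3\bigr),\\
    4a: & (x^2-y^2)^2+(y^2-z^2)^2+(z^2-x^2)^2,\\
    4b: & z\bigl(xy(x+y)+z(x^2+xy+y^2)\bigr),\\
    5: & (x^2-y^2)(x^2+y^2-2z^2).
  \end{array}
  \]
  Every class in $R/R^0$ has a rational representative which fixes $f_0$. It is
  given by a permutation of $x$, $y$ and $-x-y$ in types $3b$ and $4b$, and by a
  signed permutation of the variables, possibly combined with the scalar $-1$,
  in the other types. We change $\gamma$ by a constant so that $\gamma(f_0)=0$.
  Then $\phi$ vanishes on these representatives. The diagonal torus of $R^0$ is
  a product of one-parameter subgroups, each of which commutes with an odd
  representative $h$: in type $3a$ take the scalars and the rescalings of one
  variable, while in the other types the whole torus commutes with all
  representatives. For $\lambda$ in such a subgroup,
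  $\phi(\lambda)=\phi(h\lambda)=\phi(\lambda h)=-\phi(\lambda)$. So $\phi=0$.

  By Lemma \ref{lem_components}, $\gamma$ now extends uniquely to a
  $G$-invariant alternating class on the components of $N_j$ of the given type,
  and by construction it has no residue at cuspidal points. Doing this for each
  type defines $\gamma_j$.
\end{proof}

\subsection{Structure of $\Inv(\M_3)$}

We have now collected everything needed for our main theorem. When $p=2$ we use
Lemma \ref{lem_hyp_two} to regard the $w_n$ as invariants of $\M_3$.

\begin{thm}\label{thm_main}
  Let $k$ be any field of characteristic $0$. The $H^*(k)$-module $\Inv(\M_3)$
  is free, with basis
  \[
    (1,w_2,w_3,w_4,w_5,w_6)\quad\text{if } p=2,
    \qquad\qquad (1,u_6)\quad\text{if $p$ is odd.}
  \]
  If $p=2$, an invariant vanishes on all curves having a rational point if and
  only if it is a multiple of $w_5$.

  The stack $\Qu$ of smooth plane quartics has the same invariants, except that
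  for $p=3$ the class $(\Delta)$ must be added to the basis.
\end{thm}

\begin{proof}
  An element $(\rho,\lambda)$ of $G$ multiplies $\Delta$ by
  $\det(\rho)^{\pm36}\lambda^{27}$. So for $p=3$ the class $(\Delta)$ is an
  invariant of $\Qu$, clearly non-zero over $\bar{k}$. The description of
  $\Inv(\Qu)$ then follows from Corollary \ref{cor_basis}, Lemma
  \ref{lem_test} and Propositions \ref{prop_five} and \ref{prop_six}.

  All these generators extend to $\M_3$, with the possible exception of
  $(\Delta)$. Its residue along $\Hy_3$ is an element of $\F_3$. If it were
  zero, $\M_3$ would have a connected \'etale cyclic cover of degree $3$ over
  $\bar{k}$, whereas the mapping class group of genus $3$ is perfect \cite{Po}.
  As $\Hy_3$ has a rational point, $(\Delta)c$ has a non-zero residue for every
  $c\neq0$ in $H^*(k)$. This gives $\Inv(\M_3)$.

  Let $p=2$. The pull-back of $w_5$ to the universal curve over $\M_3$ vanishes
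  on a dense open substack, hence everywhere. Conversely, suppose that $\alpha$
  vanishes on all curves with a rational point. The smooth locus of the
  universal quartic is smooth over $X_j$, so by induction $\partial^j\alpha$
  vanishes at every curve of $N_j$ with a smooth rational point. Each component
  of $N_j$ contains such a curve over $k$. Thus $c_6=0$. After subtracting
  $w_5c'$ from $\alpha$ we may assume that $c'=0$, and then $c_{4a}$, $c_{3a}$,
  $c_2$ and $c_0$ vanish in turn. By Proposition \ref{prop_bound}, $\alpha=0$.
\end{proof}

\begin{rem}
  For $p=2$ the rank is $6$, which is also the number of topological types of
  real curves of genus $3$.
\end{rem}

\subsection{Structure of $\Inv(\Ab_3)$}

Let $\Ab_3$ be the stack of principally polarized abelian threefolds. Products
have codimension $2$ in it, so we may remove them without changing the
invariants. We then use the following form of the Torelli theorem (see
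\cite{OS} and \cite{Se}). The Jacobian map $\M_3\to\Ab_3$ is a double cover,
branched along a smooth divisor onto which $\Hy_3$ maps isomorphically. The
complement of this divisor is $\Qu\times B\mu_2$, where $B\mu_2$ acts by
quadratic twists. Over this complement, the double cover is given by the
tautological class $\chi$ of $B\mu_2$.

\begin{thm}\label{thm_ab}
  If $p$ is odd, then $\Inv(\Ab_3)$ is free over $H^*(k)$, with basis
  $(1,u_6)$. If $p=2$ and $k$ is algebraically closed, then $\Inv(\Ab_3)$ has
  basis
  \[
    (1,\ w_2,\ w_3,\ w_4,\ w_5+\chi w_4,\ w_6,\ \chi w_6).
  \]
\end{thm}

\begin{proof}
  We have to find the kernel of the residue map
  \[
    \partial_{\Hy}:\Inv(\Qu\times B\mu_2)\longrightarrow\Inv(\Hy_3).
  \]
  If $p$ is odd, its source is $\Inv(\Qu)$, and $2\partial_{\Hy}$ is the residue
  map for $\M_3$. So the result follows from Theorem \ref{thm_main}.

  Let $p=2$ and $k=\bar{k}$. The source of $\partial_\Hy$ is
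  $\Inv(\Qu)\oplus\chi\Inv(\Qu)$ (see \cite[\S 16]{GMS}), and
  $\partial_{\Hy}(\chi\alpha)$ is the restriction of $\alpha\in\Inv(\M_3)$ to
  $\Hy_3$. The classes $w_2,w_3,w_4,w_6$ are defined in terms of the
  $2$-torsion, so they make sense on $\Ab_3$ and are killed by
  $\partial_{\Hy}$. By \cite{P2}, $\Inv(\Hy_3)$ has dimension $1$ in degree $4$
  and is zero in degree $6$. Arguing degree by degree, it is thus enough to show
  that $w_2,w_3,w_4,w_5$ have non-zero restrictions to $\Hy_3$, and that
  $\partial_{\Hy}(w_5)\neq0$.

  The curve $y^2=\prod_{i=1}^4\bigl((x-i)^2-t_i\bigr)$ degenerates to two
  rational curves meeting at four points. Its dual graph is obtained from $K_4$
  by contracting two opposite edges. So Lemma \ref{lem_test} applies to it, with
  the two corresponding classes $(t_e)$ replaced by $0$. It shows that $w_2$,
  $w_3$ and $w_4$ do not vanish on this curve.

  By Proposition \ref{prop_five}, the residue of $w_5$ along the divisor of
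  irreducible one-nodal curves in $\overline{\M}_3$ sends a curve with
  normalization $y^2=g$ to $b(g)$: this holds for plane quartics, which are
  dense in that divisor. Choose a sextic $g$ over some field $K$ with
  $b(g)\neq0$ and $g(0)\neq0$. The value of $w_5$ on the hyperelliptic curve
  $y^2=(x^2-t)g(x)$ over $K((t))$ has residue $b(g)$, so it is non-zero.

  Finally, if $\partial_{\Hy}(w_5)$ were zero, $w_5$ would come from an
  invariant of $\Ab_3$ which is unchanged by quadratic twists. But the last
  curve has a quadratic twist with a rational point, on which $w_5$ vanishes.
\end{proof}

\end{document}
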